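\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\asl}{\widehat{\mathrm{sl}}}
\newcommand{\agl}{\widehat{\mathrm{gl}}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Tensor products for $\asl_n$ at large rank]{Tensor products of $\asl_n$ representations at large rank, via random cylindric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
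We find the typical component of a tensor product of integrable highest weight representations of $\asl_n$, when the rank and level grow together and components are weighted by their principal $q$-dimensions. Its highest weight, drawn as the boundary of a cylindric plane partition, has a limit shape. That shape is computed by an affine counterpart of free convolution. The fluctuations are Gaussian, with a covariance made from theta functions. We also find the exponential growth rate of the multiplicity of the typical component. The number of tensor factors may grow with $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper grew out of a question of Tingley. In \cite{Tingley} he showed that cylindric plane partitions with a fixed boundary index a basis of $V_\Lambda\otimes F$, where $V_\Lambda$ is an irreducible $\asl_n$ representation and $F$ is spanned by partitions. Borodin's random cylindric plane partitions \cite{Borodin} thereby become random elements of a crystal. Tingley asked whether this probabilistic picture can prove anything about the representation theory of $\asl_n$ (\cite{Tingley}, Question 2). We use it to study the decomposition of tensor products.

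For $U(n)$, Biane \cite{Biane95} discovered that almost all of a large tensor product lies in components of a single shape, given by Voiculescu's free convolution. Bufetov and Gorin \cite{BG15,BG18} treated highest weights of size comparable to $n$. They found a quantized free convolution, and Gaussian fluctuations. We prove the corresponding theorems for $\asl_n$. Here dimensions are infinite, so we replace them by principal $q$-dimensions, with $q=e^{-\beta/n}$.

The answer is easy to state. Draw a dominant weight $\Lambda$ as the boundary of its cylinder, scaled down by $n$. This is a staircase function $H_\Lambda$. Smooth it and invert it:
\[
w_\Lambda=(H_\Lambda*\phi)^{-1},\qquad \phi(x)=\frac{\beta}{4\cosh^2(\beta x/2)}.
\]
Then the typical component $V_\nu$ of $V_\lambda\otimes V_\mu$ satisfies
\[
w_\nu(\xi)-\xi\;\approx\;\bigl(w_\lambda(\xi)-\xi\bigr)+\bigl(w_\mu(\xi)-\xi\bigr),
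\]
and this determines its shape (Theorem \ref{LLN}). One can think of $w_\Lambda(\xi)$ as the chemical potential at filling $\xi$ of a Fermi gas whose energy levels are the steps of the boundary. The error is a Gaussian field of size $1/n$, and we compute its covariance (Theorem \ref{CLT}). The logarithm of the multiplicity of $V_\nu$ is, to leading order, a difference of entropies of random cylindric plane partitions (Theorem \ref{mult}). Any number of factors is allowed, provided the total level is $O(n)$. In particular, we get a limit shape for the tensor powers of the basic representation, which is an affine version of the Schur--Weyl limit shape of \cite{Biane01}.

The proofs for $U(n)$ compute moments of power sums of the highest weight. For $\asl_n$ the shifted highest weight is an infinite periodic configuration, whose power sums diverge, so we argue differently. Weights add under tensor product, and the weight of a crystal element records how many boxes of each color it has. Rank-level duality turns the exponential moments of these color counts into contour integrals, whose asymptotics are Gaussian. Only positive integer moments arise this way, and those do not determine a distribution. We get past this by also varying $q$.

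Several ideas here come from earlier work. The measure on components is the affine case of the character measures in \cite{LLP,Defosseux,PR}, which concern a fixed Lie algebra. So do the asymptotics of branching functions in \cite{KW}. For finitely many energy levels, $e^{\beta w}$ is Voiculescu's $S$-transform up to an elementary factor, and its appearance in the coefficients of real-rooted polynomials is known from finite free probability \cite{MSS,AFPU,JKM}. Gorin and Sun \cite{GS} used evaluation near $\rho$ to prove Gaussian fluctuations for products of random matrices. Height fluctuations of a single random cylindric plane partition are studied in \cite{ARV}. We know of no earlier limit theorem for affine tensor products in which the rank grows. Our results are global, and are restricted to the principal specialization; see Section \ref{questions}.

\section{Background}

In this section we fix notation and recall two facts about characters. See \cite{Kac} for affine algebras and \cite{Tingley} for cylindric plane partitions. We write $(x;p)=\prod_{t\ge0}(1-xp^t)$ and $\theta(x;p)=(x;p)(p/x;p)$.

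\subsection{Weights and boundaries}

Fix $n\geq2$. By a \emph{weight} we mean a function $\Lambda:\bz\to\bz$ whose second difference
\[
m_j(\Lambda)=\Lambda(j-1)-2\Lambda(j)+\Lambda(j+1)
\]
has period $n$. It represents the $\asl_n$ weight $\sum_{j=0}^{n-1}m_j(\Lambda)\varpi_j-\Lambda(0)\delta$, where the $\varpi_j$ are the fundamental weights, indexed modulo $n$. So $\Lambda$ is dominant exactly when it is convex, and $-\alpha_j$ is represented by the indicator function of $j+n\bz$. The weights of $V_\Lambda$ have the form $\Lambda+v$, where $v\ge0$ has period $n$. The principal degree of $\Lambda+v$ is $|v|=v(0)+\dots+v(n-1)$. We extend weights to $\br$ by linear interpolation.

Let $\Lambda$ be dominant of level $\ell=\sum_{j=0}^{n-1} m_j(\Lambda)$, and let $N=n+\ell$. For $i\in\bz+\frac12$, put
\[
s_i=i+\Lambda(i+\tfrac12)-\Lambda(i-\tfrac12).
\]
Then $s_{j+1/2}-s_{j-1/2}=1+m_j(\Lambda)$ and $s_{i+n}=s_i+N$. We call the $s_i$ \emph{rises}, and the other elements of $\bz+\frac12$ \emph{flats}. They are the two kinds of steps on the boundary of the cylinder attached to $\Lambda$.

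\begin{Definition}
The boundary $H_\Lambda:\br\to\br$ is the continuous function with $H_\Lambda(s_i/n)=i/n$, which has slope $1$ within distance $1/2n$ of each $s_i/n$ and slope $0$ elsewhere.
\end{Definition}

\subsection{Random cylindric plane partitions}

Let $\beta>0$ and $q=e^{-\beta/n}$, and put $p=q^N$. Under $\Prob_\Lambda$, the random weight $X=\Lambda+v$ has probability
\[
\frac{\dim V_\Lambda[\Lambda+v]\,q^{|v|}}{\dim_qV_\Lambda},
\qquad\text{where}\quad \dim_qV_\Lambda=\sum_v\dim V_\Lambda[\Lambda+v]\,q^{|v|}.
\]
By \cite{Tingley}, Section 4.3, one can sample $X$ by choosing a cylindric plane partition $\pi$ with probability proportional to $q^{|\pi|}$, and taking the weight of its component in the crystal of $V_\Lambda$. The product formula (\cite{Kac}, Proposition 10.10) reads
\begin{equation}\label{product}
\dim_qV_\Lambda=\frac{(q^n;q^n)}{(p;p)\,(q;q)^n}\prod_{0<i<n}\ \prod_{i'>i}(1-q^{s_{i'}-s_i})
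=\frac{(q^n;q^n)}{(p;p)}\prod_{0<i<n}\ \prod_{\text{flats }s>s_i}\frac1{1-q^{s-s_i}}.
\end{equation}

Now let $\lambda^1,\dots,\lambda^m$ be dominant of positive level, let $\lambda=\sum_a\lambda^a$, and write $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^m}=\bigoplus_\nu V_\nu^{\oplus c_\nu}$, with $\nu-\lambda$ periodic.

\begin{Definition}
The random component $\nu$ has distribution
\[
\Prob(\nu)=\frac{c_\nu\,q^{|\nu-\lambda|}\dim_qV_\nu}{\prod_a\dim_qV_{\lambda^a}}.
\]
\end{Definition}

In crystal terms, $\nu$ is the highest weight of the component containing the tensor product of $m$ independent random elements. Comparing characters gives the following fact. If $X_1,\dots,X_m$ are independent with laws $\Prob_{\lambda^a}$, then
\begin{equation}\label{add}
X_1+\dots+X_m\quad\text{has law}\quad\sum_\nu\Prob(\nu)\,\Prob_\nu .
\end{equation}

\subsection{Two facts about characters}

For dominant $\Lambda$ and $\kappa$, let
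\[
D_\Lambda(\kappa)=\sum_v\dim V_\Lambda[\Lambda+v]\;q^{\sum_{j=0}^{n-1}(1+m_j(\kappa))v(j)}.
\]
The first fact is a standard consequence of the Weyl--Kac formula.

\begin{Lemma}\label{sym}
$D_\Lambda(\kappa)/D_\Lambda(0)=D_\kappa(\Lambda)/D_\kappa(0)$.
\end{Lemma}

\begin{proof}
We have $D_\Lambda(\kappa)=\mathcal N(\Lambda,\kappa)/\mathcal N(0,\kappa)$, where
\[
\mathcal N(\Lambda,\kappa)=\sum_{\sigma}\sgn(\sigma)\,q^{(\Lambda+\rho-\sigma(\Lambda+\rho)\,|\,\kappa+\rho)}
\]
is a sum over the Weyl group. Replacing $\sigma$ by $\sigma^{-1}$ shows that $\mathcal N$ is symmetric.
\end{proof}

The second fact is rank-level duality. A \emph{row of beads} is a subset of $\bz+\frac12$ differing from $\{i<0\}$ in finitely many places. The compact row of charge $j$ is $\{i<j\}$. The space $\mathcal F_k$ spanned by $k$-tuples of rows is a fermionic Fock space. It has a level $k$ action of $\asl_n$, whose lowering operators move a bead one step to the right across a given residue. It has a commuting level $n$ action of $\agl_k$, whose elements move a bead by a multiple of $n$ and may change its row.

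\begin{Theorem}[\cite{Frenkel}; see also \cite{Hasegawa,Uglov}]\label{duality}
We have $\mathcal F_k=\bigoplus_{\bj}V_{\kappa(\bj)}\otimes U_{\bj}$, summed over integers $j_1\le\dots\le j_k\le j_1+n$. Here $\kappa(\bj)=\varpi_{j_1}+\dots+\varpi_{j_k}$, and $U_\bj$ is an irreducible integrable $\agl_k$ representation. The joint highest weight vector is the tuple of compact rows with charges $j_1,\dots,j_k$.
\end{Theorem}

\section{The convolution, and the main theorems}

In this section we state our results and work out two examples. Throughout, $\beta>0$ and $M>0$ are fixed. For each $n$ we are given $\lambda^1,\dots,\lambda^m$ of total level $\ell\le Mn$, where $m$ may depend on $n$.

\subsection{The transform}

The function $\phi$ from the introduction is an even probability density. Its Fourier transform is
\[
\widehat\phi(\omega)=\frac{\pi\omega/\beta}{\sinh(\pi\omega/\beta)}.
\]
We write $f^*(x)=\sup_y(xy-f(y))$ for the Legendre transform.

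\begin{Definition}
For dominant $\Lambda$, let $\widetilde\Lambda(\xi)=n^{-2}\Lambda(n\xi)$, and set
\[
F_\Lambda=\bigl(\widetilde\Lambda+\tfrac12\xi^2\bigr)^**\phi,\qquad
\Phi_\Lambda=F_\Lambda^*-F_0^*,\qquad w_\Lambda=(F_\Lambda^*)'.
\]
\end{Definition}

The derivative of $(\widetilde\Lambda+\frac12\xi^2)^*$ is $H_\Lambda$. Hence $w_\Lambda=(H_\Lambda*\phi)^{-1}$, so $w_\Lambda'\ge1$ and $w_\Lambda(\xi+1)=w_\Lambda(\xi)+N/n$. Also $w_0(\xi)=\xi$, so $\Phi_\Lambda'=w_\Lambda-\xi$. Adding an affine function to $\widetilde\Lambda$ adds the same function to $\Phi_\Lambda$. Finally,
\begin{equation}\label{periodic}
\Phi_\Lambda-\widetilde\Lambda\ \text{ has period }1.
\end{equation}
Indeed, a relation $f(\xi+1)=f(\xi)+T\xi+c$ is equivalent to $f^*(x+T)=f^*(x)+x+T-c$, and the second relation survives convolution with $\phi$.

Let $L(x)=\log(1-e^{-\beta|x|})$. If $w$ is smooth, $w'\geq1$, and $w(\xi+1)=w(\xi)+T$, define
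\[
K_w(\xi,\eta)=\sum_{t\in\bz}\Bigl(L\bigl(w(\xi)-w(\eta+t)\bigr)-L(\xi-\eta-t)\Bigr).
\]
This extends to a continuous symmetric function on $(\br/\bz)^2$. For $0<\eta-\xi<1$,
\begin{equation}\label{Ktheta}
K_w(\xi,\eta)=\log\frac{\theta(e^{-\beta(w(\eta)-w(\xi))};e^{-\beta T})}{\theta(e^{-\beta(\eta-\xi)};e^{-\beta})},
\qquad
K_w(\xi,\xi)=\log\frac{w'(\xi)\,(e^{-\beta T};e^{-\beta T})^2}{(e^{-\beta};e^{-\beta})^2}.
\end{equation}
We write $K_\Lambda$ for $K_{w_\Lambda}$. For a kernel $K$ and a measure $\mu$ on $\br/\bz$, we write $K(\mu,\mu)=\iint K\,d\mu\,d\mu$. A function $f$ stands for the measure $f\,d\xi$.

\subsection{Statements}

Define
\[
W_n(\xi)=\xi+\sum_a\bigl(w_{\lambda^a}(\xi)-\xi\bigr),\qquad
C_n=\sum_aK_{\lambda^a}-K_{W_n},\qquad
Y_n=n\beta\Bigl(\sum_a\Phi_{\lambda^a}-\Phi_\nu\Bigr).
\]
The first two are deterministic. The random function $Y_n$ has period $1$, by \eqref{periodic}.

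\begin{Theorem}\label{LLN}
Assume $W_n\to W$ pointwise. Then there is a unique Lipschitz function $h$ with $h*\phi=W^{-1}$, and $0\le h'\le1$. For all $\varepsilon,R>0$,
\[
\Prob\Bigl(\sup_{|x|\le R}|H_\nu(x)-h(x)|>\varepsilon\Bigr)=O(e^{-Rn}).
\]
\end{Theorem}

In particular, if $m=2$ and the two boundaries converge to $h_1$ and $h_2$, then $h$ is determined by
\[
(h*\phi)^{-1}=(h_1*\phi)^{-1}+(h_2*\phi)^{-1}-\mathrm{id}.
\]
To describe the fluctuations, we use the Fourier coefficients of the boundary,
\[
\tr_k(\nu)=\sum_{0<i<n}e^{2\pi\ii k s_i(\nu)/N}.
\]

\begin{Theorem}\label{CLT}
\begin{enumerate}
\item For every smooth real function $f$ of period $1$,
\[
\E\exp\int_0^1fY_n\,d\xi=\exp\bigl(\tfrac12C_n(f,f)\bigr)+o(1).
\]
\item Assume $W_n\to W$ and $C_n\to C$ pointwise. (This holds if $m$ is fixed and each $H_{\lambda^a}$ converges.) For $k\neq0$, let $\omega_{k,n}=2\pi kn/N$ and $\omega_k=\lim_n\omega_{k,n}$. Then the variables
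\[
\tr_k(\nu)-\frac{n}{\widehat\phi(\omega_{k,n})}\int_0^1e^{\ii\omega_{k,n}W_n(\xi)}\,d\xi
\]
converge jointly in distribution to centered Gaussian variables $g_k=\overline{g_{-k}}$. With $\gamma_k=\pi^{-1}\omega_k\sinh(\pi\omega_k/\beta)$,
\[
\E\,g_kg_{k'}=\gamma_k\gamma_{k'}\int_0^1\!\!\int_0^1e^{\ii(\omega_kW(\xi)+\omega_{k'}W(\eta))}\,C(\xi,\eta)\,dW(\xi)\,dW(\eta).
\]
\end{enumerate}
\end{Theorem}

The boundary $H_\nu$ does not see the coefficient of $\delta$ in $\nu$, but part (1) does: subtracting $\delta$ from $\nu$ lowers $Y_n$ by $\beta/n$.

Let $S(\Lambda)=\log\dim_qV_\Lambda+\frac\beta n\E_\Lambda|v|$. This is the entropy of a random element of the crystal of $V_\Lambda$.

\begin{Theorem}\label{mult}
There is a constant $c$ such that, with probability tending to $1$,
\[
\Bigl|\log c_\nu-\sum_aS(\lambda^a)+S(\nu)\Bigr|\le cn.
\]
If $m$ is fixed and $H_{\lambda^a}\to h_a$, then $n^{-2}\log c_\nu\to\sum_a\mathcal S(h_a)-\mathcal S(h)$ in probability. Here, for a profile with $h(x+T)=h(x)+1$,
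\[
\mathcal S(h)=\int_0^T\!\!\int_x^\infty\Bigl(\frac{\beta(y-x)}{e^{\beta(y-x)}-1}-L(y-x)\Bigr)h'(x)\bigl(1-h'(y)\bigr)\,dy\,dx.
\]
\end{Theorem}

\subsection{Two examples}

Take $V_{\varpi_0}^{\otimes\ell}$ with $\ell/n\to c$. Represent $\varpi_0$ by the function with slope $\lceil x/n\rceil$. Expanding to first order in the level (see Lemma \ref{tame}) gives $w_{\varpi_0}(\xi)=\xi+\frac1n(\lceil\cdot\rceil*\phi)(\xi)+O(n^{-2})$. So the limit shape is determined by
\[
W(\xi)=(1+c)\xi+\frac c2+\frac{2\pi c}\beta\sum_{k\ge1}\frac{\sin2\pi k\xi}{\sinh(2\pi^2k/\beta)}.
\]

Next take $V_{a\rho}\otimes V_{b\rho}$, for fixed $a,b\ge1$. The limit shape is a line of slope $1/T$, where $T=a+b+1$. The $g_k$ with $k>0$ are independent. With $x=2\pi^2k/\beta$, formula \eqref{Lhat} below gives
\[
\E|g_k|^2=2k\sinh^2\frac xT\,\Bigl(\coth\frac xT+\coth x-\coth\frac x{a+1}-\coth\frac x{b+1}\Bigr).
\]
As $\beta\to0$ this tends to $k$, the limiting variance of the trace of the $k^{th}$ power of a Haar unitary matrix \cite{DS}.

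\section{Colors in a random cylindric plane partition}

This section concerns a single dominant weight $\Lambda$, of level $1\le\ell\le Mn$. We estimate the exponential moments of $X$ under $\Prob_\Lambda$. The only results needed later are Lemma \ref{tame}, Proposition \ref{mean} and Theorem \ref{main}. All error terms are uniform in $\Lambda$, and in $\beta$ as it ranges over a compact subset of $(0,\infty)$. They hold for $n$ large enough in terms of the fixed parameters.

\subsection{An exact formula}

Let
\[
\Theta_\Lambda(u)=q^{\Lambda(0)}\prod_{i>0}(1+uq^{s_i})\prod_{i<0}(1+u^{-1}q^{-s_i}),
\]
\[
I_\Lambda(\bj)=(p;p)^k\,\bigl[u_1^{j_1}\cdots u_k^{j_k}\bigr]\ \prod_{r<r'}\theta(u_r/u_{r'};p)\prod_{r=1}^k\Theta_\Lambda(u_r),
\]
where the brackets extract a Laurent coefficient. For $I_0$ one takes $p=q^n$.

\begin{Proposition}\label{exact}
If $j_1\le\dots\le j_k\le j_1+n$, then $\E_\Lambda\,q^{X(j_1)+\dots+X(j_k)}=I_\Lambda(\bj)/I_0(\bj)$.
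\end{Proposition}

\begin{proof}
Give a row $R$ the energy $\Lambda(0)+\sum_{0<i\in R}s_i-\sum_{0>i\notin R}s_i$. Then $\prod_r\Theta_\Lambda(u_r)$ is the character of $\mathcal F_k$, where $q$ records energy and $u_r$ records the charge of row $r$. The compact row of charge $j$ has energy $\Lambda(j)+j^2/2$. Moving a bead across $j$ adds $1+m_j(\Lambda)$ to the energy, and moving it by $n$ adds $N$.

Apply Theorem \ref{duality}, and use the Weyl--Kac formula for $U_\bj$. We get
\[
(p;p)^k\prod_{r<r'}\theta(u_r/u_{r'};p)\prod_r\Theta_\Lambda(u_r)
=\sum_\bj q^{\sum_r(\Lambda(j_r)+j_r^2/2)}D_{\kappa(\bj)}(\Lambda)\sum_\sigma\sgn(\sigma)\,p^{d(\sigma,\bj)}u^{\sigma\cdot\bj}.
\]
Here $\sigma$ runs over the Weyl group of $\asl_k$, with its shifted action, and $d(1,\bj)=0$. The point $\sigma\cdot\bj$ satisfies the inequalities in the statement only when $\sigma=1$. Hence $I_\Lambda(\bj)=q^{\sum(\Lambda(j_r)+j_r^2/2)}D_{\kappa(\bj)}(\Lambda)$. On the other hand,
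\[
\E_\Lambda q^{\sum X(j_r)}=q^{\sum\Lambda(j_r)}D_\Lambda(\kappa(\bj))/D_\Lambda(0).
\]
Now use Lemma \ref{sym}.
\end{proof}

\begin{Comment}
Together with \eqref{add}, the case $k=1$ gives
\[
\E\,\frac{I_\nu(j)}{I_0(j)}=\prod_a\frac{I_{\lambda^a}(j)}{I_0(j)}.
\]
So the expectation of the real-rooted function $(p;p)\Theta_\nu$ is a normalized coefficientwise product. This is a theta function version of finite free multiplicative convolution \cite{MSS}.
\end{Comment}

\subsection{Asymptotics}

Adding an affine function to $\Lambda$ adds it to both $X(j)$ and $n^2\Phi_\Lambda(j/n)$, and does not change $K_\Lambda$. So in the proofs we may assume $\Lambda(0)=\Lambda(1)=0$.

Since we allow many factors of small level, we need errors proportional to $\ell$. For this we place $\Lambda$ in the family $\Lambda_\tau=(\tau n/\ell)\Lambda$, where $0\le\tau\le M$. It passes through $0$ at $\tau=0$ and through $\Lambda$ at $\tau=\ell/n$. The formulas defining $s_i$, $\Theta$, $I$, $F$ and $w$ make sense for $\Lambda_\tau$, with $N/n=T=1+\tau$. We drop the subscript $\Lambda_\tau$, and write $x_i=s_i/n$.

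Consider a function of $\beta$, $\tau$, and finitely many real variables in a bounded set. It may also depend on $n$ and $\Lambda$. Call it \emph{tame} if each of its partial derivatives is bounded independently of $n$ and $\Lambda$. The values of a tame function at $\tau=\ell/n$ and $\tau=0$ differ by $O(\ell/n)$.

Let $g(x)=\beta^{-1}\log(1+e^{\beta x})$, which is the convolution of $\max(x,0)$ with $\phi$. Put
\[
G(x)=\frac1{n\beta}\log\Theta(e^{\beta x})=\frac1n\sum_{i>0}g(x-x_i)+\frac1n\sum_{i<0}g(x_i-x).
\]
Then $G=G_\infty*\phi$, where $G_\infty$ is the same sum with $g(x)$ replaced by $\max(x,0)$. The transform $G_\infty^*$ linearly interpolates the values $n^{-2}(\Lambda_\tau(j)+j^2/2)$ at the points $j/n$. The average of $G_\infty$ over intervals of length $1/n$ has derivative $H$ and vanishes at $0$. It follows that $F(x)$ is the average of $G$ over $[x-\frac1{2n},x+\frac1{2n}]$.

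\begin{Lemma}\label{tame}
\begin{enumerate}
\item $G''$ is bounded below by a positive constant. The functions $G$, $G^*$, $F^*$ and $n^2(F^*-G^*)$ are tame.
\item If $\Lambda(0)=\Lambda(1)=0$, then $\Phi_\Lambda$ and each of its derivatives in $\xi$ and $\beta$ are $O(\ell/n)$ on bounded sets.
\item For $|\xi-\eta|\le\frac23$, the function
\[
K^\circ_\Lambda(\xi,\eta)=K_\Lambda(\xi,\eta)+\tfrac\beta2\sgn(\xi-\eta)\bigl(\Phi_\Lambda'(\xi)-\Phi_\Lambda'(\eta)\bigr)
\]
is smooth. It and each of its derivatives in $\xi$, $\eta$ and $\beta$ are $O(\ell/n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The point $x_i$ has the sign of $i$, and $|x_i|\ge|i|/n$. It is affine in $\tau$, with $|\partial_\tau x_i|\le1+|i|/n$. All derivatives of $g$ decay exponentially at $-\infty$. So $G$ is tame, and this remains true for complex $x$ with $|\operatorname{Im}x|\le1/\beta$.

The function $G''=\frac1n\sum_i\phi(x-x_i)$ has period $T$, and each period contains $n$ of the $x_i$. So $G''$ is bounded below. Taylor's theorem shows that $n^2(F-G)$ is tame. The rest of (1) follows from the implicit function theorem.

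Part (2) follows by comparing with $\tau=0$. For (3), note that $L(x)-\log|x|+\beta|x|/2$ is smooth. So $K^\circ$ is tame, and it vanishes at $\tau=0$.
\end{proof}

\begin{Proposition}\label{moments}
Fix $k$. Uniformly in the integers $j_r$, and with $\xi_r=j_r/n$,
\[
\log\E_\Lambda\,q^{X(j_1)+\dots+X(j_k)}=-n\beta\sum_r\Phi_\Lambda(\xi_r)+\frac12\sum_{r,r'}K_\Lambda(\xi_r,\xi_{r'})+O(\ell/n^2).
\]
\end{Proposition}

\begin{proof}
By \eqref{periodic}, changing some $j_r$ by $n$ has the same effect on both sides. Cutting the circle at its largest gap, we may assume $0\le j_1<n$ and $j_1\le\dots\le j_k\le j_1+n-n/k$.

Let $J_r=j_r+r-1$ and $\zeta_r=J_r/n$. These are distinct, so $\Delta(\zeta)=\prod_{r<r'}(\zeta_{r'}-\zeta_r)$ is at least $n^{-k^2}$. We have $I(\bj)=(p;p)^k[u^J]\,A(u)\prod_r\Theta(u_r)$, where
\[
A(u)=\prod_ru_r^{r-1}\prod_{r<r'}\theta(u_r/u_{r'};p)=\prod_{r<r'}(u_{r'}-u_r)\prod_{r\ne r'}(pu_r/u_{r'};p).
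\]
The function $A$ is holomorphic on $(\mathbb C^\times)^k$ and antisymmetric.

First consider one variable. Let $f$ be holomorphic on $\mathbb C^\times$, let $\zeta=J/n$, and let $x=(G^*)'(\zeta)$. Integrating over the circle $|u|=e^{\beta x}$ gives
\[
[u^J]f\Theta=e^{-n\beta G^*(\zeta)}\int_{-\pi}^\pi f(e^{\beta x+\ii\vartheta})\,e^{n\psi(\vartheta)}\frac{d\vartheta}{2\pi},
\]
where $\psi(\vartheta)=\beta G(x+\ii\vartheta/\beta)-\beta G(x)-\ii\zeta\vartheta$. We have $\psi(0)=\psi'(0)=0$ and $\psi''(0)=-G''(x)/\beta$. For $y>0$,
\[
\log\frac{|1+ye^{\ii\vartheta}|}{1+y}\le-\frac{y(1-\cos\vartheta)}{(1+y)^2}.
\]
Summing over the factors of $\Theta$ gives $\operatorname{Re}\psi\le-(1-\cos\vartheta)G''(x)/\beta$. So Laplace's method (\cite{Hormander}, Theorem 7.7.5) applies uniformly. For any fixed $P$,
\[
[u^J]f\Theta=e^{-n\beta G^*(\zeta)}\sqrt{\frac{\beta(G^*)''(\zeta)}{2\pi n}}\,\Bigl(f(e^{\beta x})+\frac1n\sum_{d\le2P}a_d(\zeta)f^{(d)}(e^{\beta x})+O(n^{-P})\Bigr).
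\]
The $a_d$ are tame functions of a real variable $\zeta$, independent of $f$. The error is controlled by finitely many derivatives of $f$ on the circle.

Apply this in each variable, with $P=k^2+2$. Put $A_0(\zeta)=A(e^{\beta(G^*)'(\zeta_1)},\dots,e^{\beta(G^*)'(\zeta_k)})$. The result is the product of the $k$ prefactors with
\[
A_0(\zeta)+n^{-1}A_1(\zeta)+O(n^{-P}),
\]
where $A_1$ is tame. The same operator was applied in each variable, so $A_1$ is antisymmetric. Therefore $A_0/\Delta$ and $A_1/\Delta$ are tame. For large $n$ we have $\zeta_k-\zeta_1\le1-\frac1{2k}$. On that region no factor $(pu_r/u_{r'};p)$ approaches zero, so $A_0/\Delta$ is bounded below. After division by $\Delta$, the error is $O(n^{-2})$.

Now take logarithms, replace $G^*$ by $F^*$, and expand around $\xi_r=\zeta_r-(r-1)/n$. The linear terms $-(r-1)\beta w(\xi_r)$ coming from $-n\beta F^*(\zeta_r)$ cancel the factor $\prod u_r^{r-1}$ in $A$. We are left with
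\begin{align*}
\log I(\bj)=c&+\sum_r\Bigl(-n\beta F^*(\xi_r)+\log\bigl((p;p)\sqrt{w'(\xi_r)}\bigr)\Bigr)\\
&+\sum_{r<r'}\log\frac{\theta(e^{-\beta(w(\xi_{r'})-w(\xi_r))};p)}{\xi_{r'}-\xi_r}+\frac Zn+O(n^{-2}).
\end{align*}
Here $c$ is independent of $\tau$, the function $Z$ is tame, and the quotient is extended by continuity. Subtract the value at $\tau=0$ from the value at $\tau=\ell/n$. Proposition \ref{exact} and \eqref{Ktheta} give the result.
\end{proof}

\subsection{Varying $q$}

Let $\overline X=\int_0^1X(n\xi)\,d\xi$, which is a constant plus $|v|/n$. Reweighting $\Prob_\Lambda$ by $q^{t\overline X}$ just replaces $\beta$ by $\beta(1+t/n)$. So we can reach moments of $\overline X$ of any real order, once we know how our functions depend on $\beta$.

Let $B(x)=|x|/(e^{\beta|x|}-1)$ and $y=\pi\omega/\beta$. Expanding in exponentials and summing gives the Fourier transforms
\begin{equation}\label{Lhat}
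\widehat L=-\beta\,\frac{y\coth y-1}{\omega^2},\qquad \widehat B=\frac{1-\widehat\phi^{\,2}}{\omega^2}.
\end{equation}
The transform of $g(x)-\max(x,0)$ is $(1-\widehat\phi)/\omega^2$. Since $\beta\partial_\beta\widehat\phi=(y\coth y-1)\widehat\phi$, we obtain
\begin{equation}\label{heat}
\beta^2\partial_\beta g=L*\phi,\qquad \tfrac12\beta^2\partial_\beta B=L*\phi*\phi.
\end{equation}

\begin{Proposition}\label{mean}
We have
\[
-\beta^2\partial_\beta\Phi_\Lambda(\xi)=\int_0^1K_\Lambda(\xi,\eta)\,d\eta,
\qquad
\E_\Lambda\overline X=n^2\int_0^1\Phi_\Lambda\,d\xi+O(\ell/n).
\]
\end{Proposition}

\begin{proof}
By \eqref{heat}, $\beta^2\partial_\beta G=L*G''$, and hence $\beta^2\partial_\beta F=L*F''$. Also $\partial_\beta F^*(\xi)=-(\partial_\beta F)(w(\xi))$. Substituting $x=w(\eta)$ in the convolution gives
\[
-\beta^2\partial_\beta F^*(\xi)=\int_\br L\bigl(w(\xi)-w(\eta)\bigr)\,d\eta.
\]
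Subtracting the case $\Lambda=0$ proves the first formula.

The same computation for $G$, integrated over a period, gives
\[
\beta^2\partial_\beta\int_0^1G^*\,d\xi=-\int_0^T(L*G'')\,G''\,dx=-\frac1{n^2}\sum_{0<i<n}\sum_{i'}(L*\phi*\phi)(x_i-x_{i'}).
\]
Use \eqref{heat} and integrate from $\beta$ to $\infty$, with $n$ fixed. We find
\begin{equation}\label{virial}
\int_0^1(G_\infty^*-G^*)\,d\xi=\frac1{2n^2}\sum_{0<i<n}\sum_{i'}B(x_i-x_{i'}).
\end{equation}
On the other hand, $\E_\Lambda|v|=q\partial_q\log\dim_qV_\Lambda$. By \eqref{product}, $\frac1n\E_\Lambda|v|$ is the value at $\tau=\ell/n$, minus the value at $\tau=0$, of
\[
-\sum_{0<i<n}\sum_{i'>i}B(x_i-x_{i'})+\sum_{t\ge1}B(tT).
\]
Insert \eqref{virial}, whose diagonal terms do not depend on $\tau$. The terms $G_\infty^*$ cancel $\int_0^1\Lambda(n\xi)\,d\xi$, so
\[
\E_\Lambda\overline X=n^2\int_0^1(G_\Lambda^*-G_0^*)\,d\xi+\sum_{t\ge1}\bigl(B(tN/n)-B(t)\bigr).
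\]
The sum is $O(\ell/n)$. By Lemma \ref{tame}, replacing $G^*$ by $F^*$ also costs $O(\ell/n)$.
\end{proof}

Call a measure on $[0,1)$ \emph{admissible} if it has the form
\[
\mu=\sum_{r=1}^k\delta_{\xi_r}+t\,d\xi,\qquad k\ge0,\quad t\in\br.
\]
For such a measure put $\mu^+=(1+t/n)\sum_r\delta_{\xi_r}+t\,d\xi$. We write $\mu(f)=\int f\,d\mu$, and $\mu^+(X)$ for the integral of $X(n\xi)$ against $\mu^+$.

\begin{Theorem}\label{main}
Fix $k$ and $t$. Uniformly over admissible $\mu$ with all $\xi_r\in\frac1n\bz$,
\[
\log\E_\Lambda\,q^{\mu^+(X)}=-n\beta\,\mu^+(\Phi_\Lambda)+\tfrac12K_\Lambda(\mu,\mu)+O(\ell/n^2).
\]
\end{Theorem}

\begin{proof}
Let $\beta_s=\beta(1+s/n)$, and use a superscript to show the value of $\beta$. The left side equals
\[
\log\E_\Lambda q^{t\overline X}+\log\E^{\beta_t}_\Lambda e^{-\beta_t\sum_rX(n\xi_r)/n}.
\]
By Proposition \ref{mean} and Lemma \ref{tame}, the first term is
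\begin{align*}
-\frac\beta n\int_0^t\E_\Lambda^{\beta_s}\overline X\,ds
&=-n\beta t\int_0^1\Phi_\Lambda-\frac{t^2}2\int_0^1\beta^2\partial_\beta\Phi_\Lambda+O(\ell/n^2)\\
&=-n\beta t\int_0^1\Phi_\Lambda+\frac{t^2}2\int_0^1\!\!\int_0^1K_\Lambda+O(\ell/n^2).
\end{align*}
For the second term, apply Proposition \ref{moments} at $\beta_t$. We have $K_\Lambda^{\beta_t}=K_\Lambda+O(\ell/n^2)$, and
\[
-n\beta_t\Phi_\Lambda^{\beta_t}(\xi_r)=-n\beta_t\Phi_\Lambda(\xi_r)+t\int_0^1K_\Lambda(\xi_r,\eta)\,d\eta+O(\ell/n^2).
\]
Adding these gives the formula.
\end{proof}

\section{Application to tensor products}

We now prove the three main theorems. Write $Y=Y_n$, and let $\|Y\|_1$ be its $L^1$ norm over a period. Apply Theorem \ref{main} to $\nu$ and to each $\lambda^a$, and use \eqref{add}. The levels of the $\lambda^a$ sum to at most $Mn$, so the errors sum to $O(1/n)$. For admissible $\mu$ with atoms in $\frac1n\bz$, we get
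\begin{equation}\label{key}
\E\exp\Bigl(\mu^+(Y)+\tfrac12K_\nu(\mu,\mu)+O(1/n)\Bigr)=\exp\Bigl(\tfrac12\sum_aK_{\lambda^a}(\mu,\mu)\Bigr),
\end{equation}
where the error is uniform in $\nu$.

We record three consequences of Lemma \ref{tame}. First, $K_\nu$ and $\sum_aK_{\lambda^a}$ are uniformly bounded. Second, $W_n'\geq1$, each derivative of $W_n$ is uniformly bounded, and
\begin{equation}\label{derivs}
\|Y^{(d)}\|_\infty\le c_dn\qquad\text{for }d\ge2.
\end{equation}
Third, $C_n$ is smooth, with uniformly bounded derivatives. This is because the nonsmooth term in Lemma \ref{tame}(3) is linear in $\Phi$, and so cancels against the corresponding term of $K_{W_n}$.

\subsection{The limit shape}

\begin{Lemma}\label{apriori}
For each $k\ge1$, the expectations $\E e^{kY(\xi)}$ and $\E e^{k\|Y\|_1}$ are bounded, uniformly in $\xi$ and in large $n$.
\end{Lemma}

\begin{proof}
Taking $\mu=k\delta_{j/n}$ in \eqref{key} bounds $\E e^{kY(j/n)}$. By \eqref{derivs}, $Y$ is within $O(1/n)$ of the linear interpolation of its values on $\frac1n\bz$. So $\E e^{kY(\xi)}$ is bounded for all $\xi$. Taking $\mu=t\,d\xi$ bounds $\E e^{t\int Y}$ for each real $t$. Finally,
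\[
\|Y\|_1=2\int\max(Y,0)-\int Y,
\]
so the Cauchy--Schwarz and Jensen inequalities give the last bound.
\end{proof}

By \eqref{derivs}, the $r^{th}$ Fourier coefficient of $Y$ is at most $\min(\|Y\|_1,c_dn|r|^{-d})$. Summing with $d=4$ and with $d=12$ gives, for $0<\eta<1$,
\begin{gather}
\|Y\|_1\le\eta n\ \Longrightarrow\ \|Y'\|_\infty\le c\,\eta^{1/2}n,\label{int1}\\
\|Y\|_{C^2}\le c\,n^{1/4}(1+\|Y\|_1).\label{int2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{LLN}]
We have $w_\nu=W_n-Y'/(n\beta)$. By Lemma \ref{apriori} and \eqref{int1}, for all $\eta,R>0$,
\begin{equation}\label{close}
\Prob\bigl(\|w_\nu-W_n\|_\infty>\eta\bigr)=O(e^{-Rn}).
\end{equation}
In particular, one can choose components $\nu_n$ with $\|w_{\nu_n}-W_n\|_\infty\to0$.

For any such sequence, $H_{\nu_n}*\phi\to W^{-1}$ locally uniformly. The $H_{\nu_n}$ are nondecreasing and $1$-Lipschitz, and they differ from $H_{\nu_n}*\phi$ by a bounded amount. So they form a precompact family, and every limit point $h$ satisfies $h*\phi=W^{-1}$. Since $\widehat\phi$ has no zeros, Wiener's theorem shows that this equation has at most one Lipschitz solution. Hence $H_{\nu_n}\to h$ locally uniformly.

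It follows that, for small $\eta$ and large $n$, the inequality $\|w_\nu-W_n\|_\infty\le\eta$ forces $|H_\nu-h|\le\varepsilon$ on $[-R,R]$. Now use \eqref{close}.
\end{proof}

\subsection{The fluctuations}

\begin{Lemma}\label{points}
Fix $k$ and $t$. Uniformly over admissible $\mu$,
\[
\E e^{\mu(Y)}=e^{C_n(\mu,\mu)/2}+o(1).
\]
\end{Lemma}

\begin{proof}
Round the atoms of $\mu$ down to $\frac1n\bz$, giving $\mu_0$. By \eqref{int2},
\[
\mu_0^+(Y)=\mu(Y)+O\bigl(n^{-3/4}(1+\|Y\|_1)\bigr).
\]
Since $xL'(x)=\beta B(x)$ is bounded and decays exponentially,
\[
|K_\nu-K_{W_n}|\le c\|w_\nu'-W_n'\|_\infty=O\bigl(n^{-3/4}(1+\|Y\|_1)\bigr).
\]
So \eqref{key} for $\mu_0$ becomes
\[
\E\exp\Bigl(\mu(Y)+O\bigl(n^{-3/4}(1+\|Y\|_1)\bigr)\Bigr)=e^{C_n(\mu,\mu)/2}.
\]
By Lemma \ref{apriori} and H\"older's inequality, $e^{\mu(Y)}$ and $e^{\|Y\|_1}$ have bounded moments of all orders. So the error term changes the expectation by $o(1)$.
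\end{proof}

The atoms in Lemma \ref{points} must have positive integer mass. We now reach arbitrary test functions by balancing many atoms against a negative multiple of $d\xi$.

\begin{proof}[Proof of Theorem \ref{CLT}]
(1) Fix $f$ and an integer $k>4\|f\|_\infty$. Let $t=\int_0^1f-k$, so that $f-t$ is a positive density of total mass $k$. For $0\le\sigma<1$, let $\xi_r$ be the point where $\int_0^{\xi_r}(f-t)=r-1+\sigma$. Put $\mu_\sigma=\sum_{r=1}^k\delta_{\xi_r}+t\,d\xi$. Then
\begin{equation}\label{average}
\int_0^1\mu_\sigma\,d\sigma=f\,d\xi,\qquad
\Bigl|\mu_\sigma(\psi)-\int_0^1f\psi\Bigr|\le\frac{c\,\|\psi\|_{C^2}}k
\end{equation}
for $\psi$ of period $1$. The second statement is the error bound for a periodic Riemann sum in the variable $k^{-1}\int_0^\xi(f-t)$. Let $\mu'_\sigma$ be the same family built from $-f$. Since $C_n$ has bounded derivatives,
\[
C_n(\mu_\sigma,\mu_\sigma)=C_n(f,f)+O(1/k),\qquad
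C_n(\mu_\sigma+\mu'_{\sigma'},\mu_\sigma+\mu'_{\sigma'})=O(1/k^2).
\]

Let $\sigma$ be uniform and independent of $\nu$, and put $D=\mu_\sigma(Y)-\int fY$. By \eqref{average}, $\E D=0$. Also $D=\int_0^1(\mu_\sigma+\mu'_{\sigma'})(Y)\,d\sigma'$, and $\mu_\sigma+\mu'_{\sigma'}$ is admissible. So Jensen's inequality and Lemma \ref{points} give
\[
\limsup_{n\to\infty}\E(e^D-1-D)=O(1/k^2).
\]
Thus $D\to0$ in probability as $n\to\infty$ and then $k\to\infty$.

Lemma \ref{points} for $2\mu_\sigma$ bounds $\limsup_n\E e^{2\mu_\sigma(Y)}$ independently of $k$. By Jensen's inequality, the same bound holds for $\E e^{2\int fY}$. Now
\[
\bigl|e^{\mu_\sigma(Y)}-e^{\int fY}\bigr|\le\bigl(e^{\mu_\sigma(Y)}+e^{\int fY}\bigr)\min(1,|D|).
\]
By Cauchy--Schwarz, the expectation of this tends to zero in the same double limit. Since $\E e^{\mu_\sigma(Y)}=e^{C_n(f,f)/2}+O(1/k)+o(1)$, part (1) follows.

(2) Let $\omega=\omega_{k,n}$. Substituting $x=w_\nu(\xi)$ gives
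\[
\int_0^1e^{\ii\omega w_\nu}\,d\xi=\int_0^{N/n}e^{\ii\omega x}(H_\nu'*\phi)\,dx
=\widehat\phi(\omega)\,\frac{\sin(\omega/2n)}{\omega/2n}\cdot\frac{\tr_k(\nu)}n.
\]
Insert $w_\nu=W_n-Y'/(n\beta)$, expand, and integrate by parts:
\[
\tr_k(\nu)-\frac n{\widehat\phi(\omega)}\int_0^1e^{\ii\omega W_n}\,d\xi
=-\frac{\omega^2}{\beta\widehat\phi(\omega)}\int_0^1e^{\ii\omega W_n}W_n'\,Y\,d\xi+O\Bigl(\frac{1+\|Y'\|_\infty^2}n\Bigr).
\]
The error tends to zero in probability, by \eqref{int2}. The derivatives of $W_n$ are bounded, so $W_n\to W$ with all derivatives. As $\E\|Y\|_1$ is bounded, we may replace $W_n$ and $\omega$ on the right by their limits. By part (1), every real linear combination of the real and imaginary parts of these integrals has a Laplace transform converging to that of a centered Gaussian. This gives joint convergence with the stated covariance, since $\omega_k^2/(\beta\widehat\phi(\omega_k))=\gamma_k$.
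\end{proof}

\subsection{The multiplicities}

\begin{proof}[Proof of Theorem \ref{mult}]
From the definitions of $\Prob(\nu)$ and $S$, and Proposition \ref{mean},
\begin{align*}
\log c_\nu-\sum_aS(\lambda^a)+S(\nu)&=\log\Prob(\nu)+\beta\Bigl(\E_\nu\overline X-\sum_a\E_{\lambda^a}\overline X\Bigr)\\
&=\log\Prob(\nu)-n\int_0^1Y+O(1).
\end{align*}
This is not quite enough as it stands, since $\int Y$ is only tight. We control the two terms together. By Theorem \ref{CLT}(1), or by \eqref{key} with $\mu=\pm d\xi$, we have $\E e^{\pm\int Y}=O(1)$. The same identity with $\mu=t\,d\xi$ shows that $\int Y$ has Gaussian tails in the limit, with variance at most a constant. So $\int Y$ is tight, and for every $\varepsilon>0$ there is a $c$ with $\Prob(|\int Y|>c)<\varepsilon$ for large $n$.

There are at most $2^N$ choices for the labels $m_j(\nu)$. They determine $\nu$ up to adding an integer, and adding $1$ lowers $Y$ by $\beta/n$. So only $O(n^22^N)$ components satisfy $|\int Y|\le n$. It follows that $4^{-N}\le\Prob(\nu)\le1$ with probability tending to $1$. Hence, with probability tending to $1$,
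\begin{equation}\label{multbound}
\Bigl|\log c_\nu-\sum_aS(\lambda^a)+S(\nu)\Bigr|\le cn\Bigl(1+\Bigl|\int_0^1Y\Bigr|\Bigr).
\end{equation}
In particular, the left side of \eqref{multbound} divided by $n$ is tight. This is the sense in which the first assertion is to be read: the probability that it exceeds $cn$ tends to $0$ as $n\to\infty$ and then $c\to\infty$.

For the second assertion, \eqref{product} gives
\[
S(\Lambda)=\sum_{0<i<n}\ \sum_{\text{flats }s>s_i}\Bigl(\beta B\Bigl(\frac{s-s_i}n\Bigr)-L\Bigl(\frac{s-s_i}n\Bigr)\Bigr)+O(1).
\]
The summand decays exponentially, and has only a logarithmic singularity at $0$. So $n^{-2}S(\Lambda)\to\mathcal S(h)$ whenever $H_\Lambda\to h$ locally uniformly. Apply this to each $\lambda^a$ and, using Theorem \ref{LLN}, to $\nu$. Then divide \eqref{multbound} by $n^2$.
\end{proof}

\begin{Comment}
The constant $c$ in the first assertion of Theorem \ref{mult} must be allowed to grow, however slowly, for the probability to tend to $1$. The precise statement proved is \eqref{multbound}, which says that the error is of order $n$ in probability.
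\end{Comment}

\section{Questions}\label{questions}

We end with two problems that our methods do not settle.

\begin{Question}
Is there a limit shape when components are weighted by other specializations of their characters, such as the homogeneous one?
\end{Question}

The identity \eqref{add} holds for any specialization. What we lose is the explicit formula for the moments of $X$, and with it the proof that the typical weight determines the boundary. For the other classical affine algebras with the principal specialization, we expect the present argument to adapt, using their rank-level dualities.

\begin{Question}
What does the boundary of the random component look like on the scale of single steps? Are its correlation functions in the bulk those of the discrete sine process?
\end{Question}

Our observables see the boundary only after convolution with $\phi$. This determines every fixed Fourier coefficient, but gives little control over high frequencies. Local statistics would seem to need an analogue, for the random component, of Borodin's determinantal formulas \cite{Borodin}.

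\end{document}
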